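\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\def\eg{\widehat{g}}
\def\egp{\widehat{g}^{+}}
\def\Forb{\mathrm{Forb}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\Cas{\mathcal{S}}
\def\NN{\mathbb{N}}

\begin{document}

\begin{frontmatter}

\title{Excluded minors of connectivity two for the Klein bottle. A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mohar and \v{S}koda characterized the excluded minors of connectivity 2 for Euler genus 2 and showed that they are also the excluded minors of connectivity 2 for the Klein bottle. We prove both statements by one short argument that needs no computer. Its main step combines Euler's formula with two minor-operations that can be undone at the cost of a single crosscap. We also derive the 21 possible cascades by hand, from a bond whose sides are copies of $K_4$ or $K_{2,3}$. The final finite enumeration, which gives 668 graphs, is not repeated.
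\end{abstract}

\end{frontmatter}

\section{Introduction}

For every surface $S$, the set $\Forb(S)$ of minor-minimal graphs with no embedding in $S$ is finite~\cite{RS}. For the sphere it consists of $K_5$ and $K_{3,3}$~\cite{Kur}, and for the projective plane $\NN_1$ it has 35 members~\cite{Arch,GHW}. For the torus and for the Klein bottle $\NN_2$, the members of \emph{connectivity 2} (those that are 2-connected and have a 2-vertex-cut) were found by Mohar and \v{S}koda~\cite{MSt,MS1,MS2}.

Write $\E_2$ for the class of minor-minimal graphs of Euler genus greater than 2. The main result of~\cite{MS1} (Theorem 5.11 and Corollary 6.5 there) says that $\E_2$ and $\Forb(\NN_2)$ have the same members of connectivity 2, and describes them as 2-sums. One part of the sum comes from $K_5$ or $K_{3,3}$. The other comes from a graph in $\Forb(\NN_1)$ or is an exceptional graph called a \emph{cascade}. The only proof we know of is the original one. It develops a theory of critical parts and hoppers for arbitrary genus, and then appeals to two computer verifications. One of them embeds 348 graphs in the Klein bottle, and producing those graphs requires the classification of cascades, which fills the companion paper~\cite{MS2}.

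We prove this result as Theorem~\ref{th-main}. The proof, in Sections~\ref{sc-prelim}--\ref{sc-main}, uses Kuratowski's theorem, Euler's formula, and the classical formulas for the Euler genus of 1-sums and 2-sums, on which~\cite{MS1} also rests. It needs no hoppers, no formula for the nonorientable genus, no list of cascades or of projective obstructions, and no computation. The new step is Lemma~\ref{lm-klein}.

Sections~\ref{sc-bonds} and~\ref{sc-list} make the description explicit and replace the structural analysis of~\cite{MS2}. They show that every cascade occurring in a graph of connectivity 2 is one of 21 listed graphs. What is left after that is to test finitely many explicit graphs for minimality and isomorphism. We have not repeated this enumeration. Its outcome, the number 668, is quoted from~\cite{MS1}, and none of our proofs uses it.

Several ingredients are borrowed. Graphs with terminals and cascades are taken from~\cite{MS1}. The planar case of Lemma~\ref{lm-cheap}(i) is in~\cite[Lemma 6.4]{MS2}, and its idea is familiar from the minor crossing number~\cite{BFM}. Our K-bonds are a form of the disjoint K-graphs of~\cite{GHW}. Lemmas~\ref{lm-nonproj} and~\ref{lm-planar} are variants of~\cite[Lemma 5.5 and Corollary 6.3]{MS2}, and the plan of looking for two K-graphs in a cascade comes from that paper. We give proofs of these statements.

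\section{Preliminaries}
\label{sc-prelim}

Graphs are finite and simple; see~\cite{MT} for standard facts on embeddings. A \emph{minor-operation} $\mu$ deletes or contracts one edge, and its result is written $\mu G$. If $X$ is a connected subgraph or induces one, then $G/X$ is obtained by contracting $X$ to a vertex. We denote the Euler genus by $\eg$, and call $G$ \emph{projective} if $\eg(G)\le1$. By Euler's formula, a triangle-free graph with $n\ge3$ vertices has at most $2n-4$ edges if it is planar, and at most $2n-2$ if it is projective.

\begin{theorem}[Stahl and Beineke~\cite{SB}]
\label{th-blocks}
If $B_1,\dots,B_k$ are the blocks of $G$, then $\eg(G)=\eg(B_1)+\dots+\eg(B_k)$.
\end{theorem}

Call a minor-operation \emph{cheap} if it deletes an edge of a triangle or contracts an edge with an end of degree at most 3.

\begin{lemma}
\label{lm-cheap}
Let $S'$ be obtained from a surface $S$ by adding a crosscap.
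\begin{enumerate}[label=\rm(\roman*)]
\item If $G$ is embedded in $S$ and each of the vertices $u,v$ shares a face with a vertex $w$, then $G+uv$ embeds in $S'$.
\item If $\mu$ is cheap and $\mu G$ embeds in $S$, then $G$ embeds in $S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $u$ and $v$ share no face. Draw $uv$ as an arc whose interior meets $G$ only in $w$. Split $w$ into two adjacent vertices, one on each side of the arc. There is now a single crossing. Replace it by a crosscap and contract the new edge.

(ii) For an edge of a triangle this follows from (i). Let $\mu$ contract $vw$, where $\deg v\le3$. If $\deg v\le2$, then $G$ embeds in $S$. Otherwise let $w,a,b$ be the neighbors of $v$. Drawing a path $wva$ along the edge $wa$ of $\mu G$ gives an embedding of $G-vb+wb$ in $S$. Now add $vb$ by (i).
\end{proof}

\section{Graphs with terminals}
\label{sc-terminals}

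Let $G$ have two distinguished vertices $x$ and $y$, its \emph{terminals}, whose names may be exchanged. In forming minors of $G$, terminals are never deleted or identified, and a contracted set containing a terminal inherits its name. Put $G^+=G+xy$ and $\egp(G)=\eg(G^+)$. The \emph{$xy$-sum} of two such graphs that share only their terminals is their union.

\begin{theorem}[Richter~\cite{Ri}]
\label{th-richter}
The $xy$-sum of connected graphs $G_1$ and $G_2$ has Euler genus
$$\min\{\egp(G_1)+\egp(G_2),\ \eg(G_1)+\eg(G_2)+2\}.$$
\end{theorem}

\begin{lemma}
\label{lm-sum}
Let $H$ be the $xy$-sum of $G_1$ and $G_2$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $G_i^+$ embeds in $S_i$ for $i=1,2$, then $H$ embeds in the connected sum of $S_1$ and $S_2$.
\item If $G_1$ and $G_2$ are planar, then $H$ embeds in $\NN_2$.
\item If $G_1$ and $G_2$ are connected, $\egp(G_1)\ge1$, $\egp(G_2)\ge2$, and one of $G_1,G_2$ is nonplanar, then $\eg(H)\ge3$.
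\end{enumerate}
\end{lemma}

\begin{proof}
For (i), cut both surfaces open along the edge $xy$ and glue the two boundaries together. For (ii), draw $G_1$ and $G_2$ in the sphere with only $x$ in common, join the two copies of $y$ by an edge on a twisted handle, and contract that edge. Part (iii) follows from Theorem~\ref{th-richter}.
\end{proof}

Let $R_1$ and $R_2$ be obtained from $K_5$ and $K_{3,3}$, respectively, by deleting an edge $xy$. Let $R_3$ be $K_{3,3}$ with nonadjacent terminals. Thus $R_1^+$, $R_2^+$ and $R_3$ are the Kuratowski graphs with terminals.

\begin{lemma}
\label{lm-R}
\begin{enumerate}[label=\rm(\roman*)]
\item We have $\egp(R_i)=1$, and $\egp(\mu R_i)=0$ for every minor-operation $\mu$ of $R_i$.
\item Let $G^+$ be 2-connected. If $G$ is nonplanar, then it has $R_1^+$, $R_2^+$ or $R_3$ as a minor. If $G^+$ is nonplanar, then $G$ has $R_1$, $R_2$ or $R_3$ as a minor.
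\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each $R_i^+$ is a nonplanar subgraph of the projective graph $K_6$. The second claim is clear for $i=1,2$. The graph $(\mu R_3)^+$ has at most nine edges and is not $K_{3,3}$, so it is planar.

(ii) Let $K\subseteq G$ be a Kuratowski subdivision. There are two disjoint paths from $\{x,y\}$ to $K$ in $G^+$, and they do not use $xy$. Contract them, and then contract along the branches of $K$ to move $x$ and $y$ to distinct branch vertices. For the second claim, apply the first to $G^+$.
\end{proof}

\section{Critical classes and cascades}
\label{sc-critical}

We define two classes of connected graphs with nonadjacent terminals. The class $\C_1$ consists of those $G$ with $\egp(G)\ge2$ in which every minor-operation destroys this property. The class $\D$ consists of the nonplanar $G$ with $\egp(G)\ge2$ in which every minor-operation destroys at least one of these two properties. All nonplanar members of $\C_1$ lie in $\D$. The other members of $\D$ are the \emph{cascades}, and they form the class $\Cas_1=\D\setminus\C_1$. Thus a cascade $G$ has a minor-operation $\mu$ with $\mu G$ planar and $\egp(\mu G)\ge2$.

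\begin{lemma}
\label{lm-klein}
If $G\in\C_1\cup\Cas_1$, then $G^+$ embeds in $\NN_2$.
\end{lemma}

\begin{proof}
Suppose that $H=G^+$ does not embed in $\NN_2$. Let $G$ have $n$ vertices and $m$ edges; then $n\ge7$. We consider operations on edges of $G$ that are cheap in $H$. If there is none, then $H$ is triangle-free and has at least $2n$ edges. For any $e\in E(G)$, Euler's formula then shows that $H-e$ is not projective and $G-e$ is not planar, a contradiction. So a cheap operation exists. By Lemma~\ref{lm-cheap}(ii), no cheap operation makes $H$ projective. Hence $G$ is a cascade, and \emph{every cheap operation makes $G$ planar}.

Choose a Kuratowski subdivision $K\subseteq G$, of $K_{3,3}$ if possible, and let $B$ be its set of branch vertices. Every cheap operation must destroy $K$. Therefore each triangle of $G$ lies in $K$, and so has its vertices in $B$. Likewise, a vertex of degree at most 3 in $H$ belongs to $B$ and all its branches are single edges, so it has degree 3 and all its neighbors are in $B$.

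Let $U$ be a component of $G-B$, and let $W$ consist of $U$ and the edges from $U$ to $B$. Then $W$ is triangle-free. We claim that $W$ is planar and has at most two vertices in $B$.

Suppose that $K$ subdivides $K_{3,3}$. Then $G$ is triangle-free, and it becomes planar after deleting an edge or a vertex of degree 3. Either way $m\le2n-3$, so $H$ has at least four vertices of degree 3. None of them is in $W$, and deleting any one makes $G$ planar. The claim follows.

Suppose that $K$ subdivides $K_5$. Then $H$ has minimum degree at least 4, so a cheap operation is a deletion. It leaves a planar graph with at least $2n-2$ edges, and hence $G$ has a triangle. For an edge $e$ of this triangle, $W$ lies in the planar graph $G-e$. Now assume that $U$ has three neighbors in $B=\{1,\dots,5\}$; we use a classical argument (cf.~\cite{Hall}). Either $U$ avoids $K$, or some path internally disjoint from $K$ joins the interior of a branch, say $12$, to a vertex of $K$ outside that branch. In both cases, after relabeling, we can contract to a graph containing $K_5-12$ and a sixth vertex adjacent to $1,2,3$. This gives a $K_{3,3}$ minor, contrary to the choice of $K$. The claim is proved.

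Every vertex of $U$ has degree at least 4 in $H$. So its degree in $W$ is at least 3, and these degrees sum to at least $4k-2$, where $k=|V(U)|$. Since $W$ is triangle-free and has at most $k+2$ vertices, $k\ge3$. But then the degree sum equals
$$|E(U)|+|E(W)|\le(2k-4)+2k=4k-4,$$
a contradiction.
\end{proof}

\section{Excluded minors for Euler genus 2 and the Klein bottle}
\label{sc-main}

We can now treat both surfaces' obstructions at once.

\begin{theorem}
\label{th-main}
Let $H$ be the $xy$-sum of $G_1$ and $G_2$, where one of the following holds:
\begin{enumerate}[label=\rm(\alph*)]
\item $G_1=R_3$ and $G_2\in\C_1$;
\item $G_1\in\{R_1,R_2\}$, and $G_2$ is a cascade or a nonplanar member of $\C_1$;
\item $G_1\in\{R_1^+,R_2^+\}$, and $G_2$ is a planar member of $\C_1$.
\end{enumerate}
Then $H\in\E_2\cap\Forb(\NN_2)$. Conversely, every graph of connectivity 2 in $\E_2\cup\Forb(\NN_2)$ is such a sum, with $G_2^+$ 2-connected. In particular, $\E_2$ and $\Forb(\NN_2)$ have the same members of connectivity 2.
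\end{theorem}

\begin{proof}
Let $H$ be such a sum. Then $\eg(H)\ge3$ by Lemma~\ref{lm-sum}(iii), and it suffices to embed every $\mu H$ in $\NN_2$.

If $\mu$ acts on an edge of $G_1$ other than $xy$, then $(\mu G_1)^+$ is planar, and Lemmas~\ref{lm-klein} and~\ref{lm-sum}(i) apply. If $\mu$ acts in $G_2$, then either $G_1^+$ and $(\mu G_2)^+$ are both projective, or we are in case (b) and $G_1$ and $\mu G_2$ are both planar. So Lemma~\ref{lm-sum}(i) or (ii) applies. Finally, consider the edge $xy$ in case (c). Its deletion leaves two planar parts. Its contraction leaves a 1-sum of the planar graph $G_1/xy$ and a minor of $G_2^+$. Both results embed in $\NN_2$.

Conversely, let $H\in\E_2\cup\Forb(\NN_2)$ have connectivity 2. Then $H$ does not embed in $\NN_2$, and all its proper minors have Euler genus at most 2. Write $H$ as the $xy$-sum of connected graphs $G_1,G_2$ such that $G_1^+$ and $G_2^+$ are 2-connected proper minors of $H$. By Lemma~\ref{lm-sum}(i), neither $G_i^+$ is planar, and they are not both projective. Assume that $\egp(G_2)\ge2$, and assign the edge $xy$, if present, to $G_1$ alone. By Lemma~\ref{lm-sum}(ii), one of $G_1,G_2$ is nonplanar.

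So the hypotheses of Lemma~\ref{lm-sum}(iii) hold, and they must fail whenever a part is replaced by a connected proper minor. Connectivity is no restriction for operations in $G_2$. Indeed, a cutedge $e$ of $G_2$ separates $x$ from $y$, so Theorem~\ref{th-blocks} gives $\egp(G_2-e)=\eg(G_2-e)=\eg(G_2/e)$, and we may contract $e$ instead of deleting it.

If $G_1$ is nonplanar, it follows that $G_2\in\C_1$ and, by Lemma~\ref{lm-R}(ii), that $G_1\in\{R_1^+,R_2^+,R_3\}$. In the first two cases $G_2$ is planar, since otherwise $xy$ could be deleted. This gives (a) or (c). If $G_1$ is planar, it follows in the same way that $G_2\in\D$ and $G_1\in\{R_1,R_2\}$, which is (b).
\end{proof}

Case (c) is the case $\eta(G_1,G_2)>2$ of~\cite[Theorem 5.11]{MS1}. The definitions in that paper prescribe $\egp(G)=2$ for both classes and $\eg(G)=1$ for cascades, where we ask only for inequalities. For the graphs arising in the converse, equality holds by Lemma~\ref{lm-klein} and Corollary~\ref{cr-proj}.

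\section{Bonds in cascades}
\label{sc-bonds}

From now on $G$ is a connected graph with terminals and $H=G^+$. A \emph{bond} is a partition $(X,Y)$ of $V(G)$ such that $x\in X$, $y\in Y$, and the \emph{sides} $G[X]$ and $G[Y]$ are connected. It is a \emph{K-bond} if $H/X$ and $H/Y$ are both nonplanar.

\begin{lemma}
\label{lm-nonproj}
The graph $H$ is not projective if either
\begin{enumerate}[label=\rm(\roman*)]
\item $G$ has a K-bond $(X,Y)$, or
\item $G-\{p,q\}$ has exactly two components $X\ni x$ and $Y\ni y$, both adjacent to $p$ and $q$, and $G/X$ and $H/Y$ are nonplanar.
\end{enumerate}
\end{lemma}

\begin{proof}
In (ii) we may assume that $pq$ is not an edge, because it can be drawn along $pxq$ in $G/X$ and along $pyq$ in $H/Y$. Suppose that $H$ is embedded in $\NN_1$. Take a spanning tree of $H-Y$, with $p$ and $q$ as leaves in case (ii). If all its fundamental cycles were contractible, then $H-Y$ would lie in a disk. All neighbors of $Y$ are on one face of $H-Y$, so $H/Y$ would be planar. Hence some fundamental cycle $D$ is noncontractible. Collapsing $D$ turns $\NN_1$ into a sphere, so $H/D$ is planar. In case (i), however, $H/X$ is a minor of $H/D$. In case (ii), $D$ avoids $p$ or $q$, so the nonplanar graph $G-X+pq$ is a minor of $H/D$.
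\end{proof}

When $H$ is 2-connected, each of the following reductions gives a minor of $G$.
\begin{enumerate}[label=(P\arabic*)]
\item Let $W$ consist of a component of $H-\{p,q\}$ without terminals and its edges to $p,q$. If $W+pq$ is planar, replace $W$ by the edge $pq$.
\item Let a cutvertex $z$ divide $G$ into $G'\ni x$ and $G''\ni y$. If $G'+xz$ is planar, contract $G'$.
\item Let nonterminal vertices $p,q$ divide $G$ into $G'\ni x$ and $G''\ni y$. If $G$ is 2-connected and $G'$ can be drawn in a disk with $p,x,q$ on the boundary, replace $G'$ by the path $pxq$.
\end{enumerate}
They affect neither $\egp(G)$ nor the planarity of $G$, since the removed part can be put back in a small disk along $pq$, along $xy$, or around $x$, respectively.

Two sets $S,T$ of at least two vertices on a cycle $C$ \emph{overlap} if they have three common vertices, or if $C$ has distinct vertices $u,a,v,b$ in this order with $u,v\in S$ and $a,b\in T$. If they do not overlap, then $T$ lies in a subpath of $C$ that meets $S$ exactly in its ends. We write $N(\cdot)$ for neighborhoods in $G$.

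\begin{lemma}
\label{lm-planar}
If $G$ is planar and $\egp(G)\ge2$, then $G$ has a K-bond.
\end{lemma}

\begin{proof}
A minimal minor $G_0$ with $\egp(G_0)\ge2$ has $G_0^+$ 2-connected, by Theorem~\ref{th-blocks}. A K-bond of $G_0$ extends to one of $G$, so assume that $G=G_0$. If $G$ has a cutvertex $z$, then $G'+xz$ and $G''+zy$ are nonplanar by (P2), and $(V(G'),V(G'')\setminus\{z\})$ is a K-bond.

Otherwise $H$ is 3-connected by (P1). Fix a plane embedding of $G$. Since $G-x$ is 2-connected, its face containing $x$ is bounded by a cycle $C$. Define $C'$ similarly for $y$. By Lemma~\ref{lm-cheap}(i), $V(C)\cup\{x\}$ and $V(C')\cup\{y\}$ are disjoint. Let $Y$ be the vertex set of the component of $G-V(C)$ containing $y$ and $C'$, and let $X=V(G)\setminus Y$. Then $(X,Y)$ is a bond.

Suppose that $N(x)$ and $N(Y)$ do not overlap on $C$. Then $N(Y)$ lies in a subpath of $C$ with ends $p,q\in N(Y)$ and no interior vertex in $N(x)$. A closed curve that follows this subpath in a face at $x$, and returns around $Y$ outside $C$, meets $G$ only in $p$ and $q$. So (P3) gives a proper minor, a contradiction. Hence the two sets overlap, and $H/Y$ is nonplanar. By symmetry, $H/X^*$ is nonplanar for the component $X^*$ of $G-V(C')$ containing $x$. As $X^*$ contains $X$, the graph $H/X$ is nonplanar too.
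\end{proof}

\begin{lemma}
\label{lm-cutvertex}
Let $G$ be a cascade with a cutvertex $z$, and let $H$ be 2-connected. Then $G$ is one of the four graphs formed by joining $R_1^+$ or $R_2^+$, with terminals $x,z$, to $R_1$ or $R_2$, with terminals $z,y$.
\end{lemma}

\begin{proof}
By (P2), $G'+xz$ and $G''+zy$ are nonplanar. This alone forces $\egp(G)\ge2$, by Theorem~\ref{th-richter} applied at $\{z,y\}$. We may assume that $G'$ is nonplanar. Minimality and Lemma~\ref{lm-R}(ii) give $G'\in\{R_1^+,R_2^+,R_3\}$ and $G''\in\{R_1,R_2,R_3\}$. If one of them were $R_3$, then an operation making $G$ planar would act in it, and would make $H$ projective by Lemmas~\ref{lm-R}(i) and~\ref{lm-sum}(i). This is impossible in a cascade.
\end{proof}

For a 2-connected cascade $G$ we use the following consequence of Lemma~\ref{lm-nonproj}(i):
\begin{equation}
\label{eq-min}
\text{no connected proper minor of $G$ is nonplanar and has a K-bond.}
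\end{equation}
The \emph{feet} of $K_4$ are all its vertices, and the feet of $K_{2,3}$ are its vertices of degree 2. Adding a vertex to one of these graphs makes it nonplanar exactly when the new vertex is adjacent to all feet.

\begin{lemma}
\label{lm-heavy}
Let $(X,Y)$ be a K-bond of a 2-connected cascade $G$. If $G/X$ or $G/Y$ is nonplanar, then each side is $K_4$ or $K_{2,3}$.
\end{lemma}

\begin{proof}
Say that $G/Y$ is nonplanar. Both $G/Y$ and $H/X$ are 2-connected. By Lemma~\ref{lm-R}(ii), the vertices of each can be partitioned into the branch sets of a Kuratowski minor, with $x$ and $y$ in different sets. Discard the set containing $y$ from the first partition and the set containing $x$ from the second. In $G$, contract the remaining branch sets, and also each component of what is left. After deleting surplus edges we obtain a minor with the following structure:
\begin{quote}
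It has disjoint induced subgraphs $L_x\ni x$ and $L_y\ni y$, each $K_4$ or $K_{2,3}$. The other vertices form an independent set $Z$, and each has neighbors in both $L_x$ and $L_y$. Every foot other than $y$ has a neighbor outside its own subgraph.
\end{quote}
Any graph with this structure is nonplanar and has a K-bond. By~\eqref{eq-min}, the minor is $G$ itself. Since $L_x$ lies in $X$ and $L_y$ in $Y$, it remains to show that $Z=\emptyset$.

Let $z\in Z$. There are two feet $a,b\ne y$ of $L_y$ whose only neighbor outside $L_y$ is $z$. Otherwise we could preserve the structure by contracting $z$ into the only such foot or, if there is none, into any neighbor in $L_y$. Now $P=L_y-\{a,b\}$ is a path through $y$ whose ends are adjacent to both $a$ and $b$. Put $Y^*=V(L_y)\cup\{z\}$ and $X^*=V(G)\setminus Y^*$.

Suppose that a vertex $t\ne y$ of $P$ has a neighbor in $X^*$. Delete an edge of $P$ between $t$ and $y$, leaving paths $P_1$ and $P_2$. Then $H/X^*$ still has a $K_{3,3}$ minor, with parts $\{a,b,X^*\}$ and $\{z,P_1,P_2\}$, and $G/Y^*$ is still nonplanar. This contradicts~\eqref{eq-min}.

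So every edge leaving $Y^*$ starts at $z$ or $y$. In particular $Z=\{z\}$, since each vertex of $Z$ has neighbors in $L_y-y$. As $z$ is not a cutvertex, $y$ has a neighbor in $L_x$. The structure is then symmetric in $x$ and $y$, and the same argument shows that this neighbor is $x$. But $xy\notin E(G)$.
\end{proof}

In the remaining case the nonplanarity will be found between two cycles. The next observation follows from the uniqueness of the plane embedding of a subdivided prism.

\begin{observation}
\label{ob-prism}
Let $J$ consist of disjoint cycles $C,C'$ and edges between them, including three disjoint edges $r_ir_i'$ with $r_i\in V(C)$. These three edges cut the annulus between $C$ and $C'$ into three faces, and every other edge between the cycles fits in at most one of them. Hence $J$ is nonplanar if and only if
\begin{enumerate}[label=\rm(\Alph*)]
\item some edge $ss'$ between the cycles fits in none of these faces, or
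\item two edges $ss'$ and $tt'$ fit in the same face and their ends alternate on its boundary.
\end{enumerate}
\end{observation}

\begin{lemma}
\label{lm-light}
Let $(X,Y)$ be any K-bond of a 2-connected cascade $G$. Then each side is $K_4$ or $K_{2,3}$. If $G/X$ and $G/Y$ are planar, then three disjoint edges of $G$ join $X$ to $Y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm-heavy}, we may assume that $G/X$ and $G/Y$ are planar.

\smallskip\noindent\emph{Step 1: $H$ is 3-connected.}
Otherwise take a 2-cut $\{p,q\}$ and $W$ as in (P1). Then $W+pq$ is nonplanar, and $G$ has a $p$--$q$ path outside $W$. Since $G/X$ and $G/Y$ are planar, $p$ and $q$ lie on different sides, say $p\in X$. Move all of $W-q$ to $X$ to get a bond $(X^*,Y^*)$. Then $G/Y^*$ is nonplanar. So is $H/X^*$, because $H/X$ arises from it by gluing a minor of $G/X$ along the edge $xq$. By Lemma~\ref{lm-heavy}, $G[X^*]$ is 2-connected, so $X^*=V(W-q)$ and $p=x$. But then $x$ has a neighbor in $Y$, and $G/Y=H/Y$ is nonplanar, a contradiction.

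\smallskip\noindent\emph{Step 2: We may assume that both sides are 2-connected.}
Let $X_0$ be the vertex set of a block of $G[X]$ containing $x$. Each component of $G[X]-X_0$ has a single neighbor $c$ in $X_0$, and hence also a neighbor in $Y$. So $G-X_0$ is connected, and $H/Y$ arises from $H/(G-X_0)$ by gluing minors of $G/Y$ along edges $cy$. Thus $H/(G-X_0)$ is nonplanar, and $G[X_0]$ is not outerplanar. Define $Y_0$ similarly.

Take maximal disjoint sets $X_1\supseteq X_0$ and $Y_1\supseteq Y_0$ inducing 2-connected subgraphs. By Step 1, a component of $G-(X_1\cup Y_1)$ would have two neighbors in one of these sets, which could then be enlarged by a path. So $(X_1,Y_1)$ is a bond, and it is a K-bond by the previous paragraph. If its sides are $K_4$ or $K_{2,3}$, then $X_0=X_1$ and $Y_0=Y_1$, because proper subgraphs of $K_4$ and $K_{2,3}$ are outerplanar; hence $(X,Y)=(X_1,Y_1)$. We may therefore work with $(X_1,Y_1)$, and again assume that both contractions of $G$ are planar.

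In a plane embedding of $G/Y$, let $C$ bound the face of $G[X]$ containing $y$, regarded as the outer face. Since $H/Y$ is nonplanar, $x\notin V(C)$. Define $C'$ in $G[Y]$ similarly. Let $J$ consist of $C$, $C'$ and the edges of $G$ between $X$ and $Y$. In a plane embedding of $J$, both cycles would bound faces, and these could be filled with $G[X]$ and $G[Y]$. So $J$ is nonplanar.

\smallskip\noindent\emph{Step 3: Every 2-cut $\{p,q\}$ of $G$ leaves two components, one of which is a single terminal.}
By Step 1 there are exactly two components, $X'\ni x$ and $Y'\ni y$. By symmetry, assume that a Kuratowski subdivision in $J$ has no branch vertex in $X'$. It avoids $y$, so $Y'$ contains an edge $e$ at $y$, and $(G/e)/X'$ is nonplanar. As $G$ is a cascade, $H/e$ is projective. Lemma~\ref{lm-nonproj}(ii), applied to $G/e$, shows that $H/Y'$ is planar. So $X'=\{x\}$ by (P3).

Since $|X|,|Y|\ge4$, no two vertices cover all edges between $X$ and $Y$. K\H{o}nig's theorem gives the three disjoint edges.

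\smallskip\noindent\emph{Step 4: Only $x$ lies inside $C$.}
Let $Q$ be the component of $G[X]-V(C)$ containing $x$. Suppose that $N(Y)$ lies in a subpath of $C$ meeting $N(Q)$ exactly in its ends $p,q$. Then $\{p,q\}$ separates $x$ from $Y$, so $N(x)=\{p,q\}$ by Step 3. In $G/Y$ we can redraw $pxq$ outside $C$, along the other $p$--$q$ subpath. This makes $H/Y$ planar, a contradiction.

So $N(Q)$ and $N(Y)$ overlap. Choose vertices $u,a,v,b$ that witness this if possible, and three common vertices otherwise. Contract $Q$, and delete everything inside $C$ except the two or three edges from $x$ to the chosen vertices of $N(Q)$. This preserves $J$ and the K-bond, so by~\eqref{eq-min} it changes nothing. By Step 1, every vertex of $C$ not adjacent to $x$ has a neighbor in $Y$. If $x$ has three neighbors, then $C$ is a triangle, since a fourth vertex would give an alternating quadruple. In that case $G[X]=K_4$.

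\smallskip\noindent\emph{Step 5: If $N(x)=\{u,v\}$, then $C$ has length 4.}
Otherwise we may assume that the $u$--$v$ subpath of $C$ avoiding $b$ has at least three edges. Contracting any one of them preserves the K-bond, and so makes $J$ planar by~\eqref{eq-min}. Exchanging one of the three disjoint edges if necessary, apply Observation~\ref{ob-prism} with $r_1=b$ and $s,t\in V(C)$. Outcome (A) survives the contraction of an edge of $C-b$ unless both its ends are in $\{r_2,r_3,s\}$. Outcome (B) survives unless the edge is $r_2r_3$ or $st$. In each case at most two edges are exceptional, a contradiction.

Hence $G[X]$ is $K_4$ or $K_{2,3}$, and by symmetry so is $G[Y]$.
\end{proof}

\section{The list of building blocks}
\label{sc-list}

Let $G$ be a 2-connected cascade, and choose $\mu$ with $\mu G$ planar and $\egp(\mu G)\ge2$. By Lemma~\ref{lm-planar}, $\mu G$ has a K-bond. This gives a K-bond $(X,Y)$ of $G$, whose sides are $K_4$ or $K_{2,3}$ by Lemma~\ref{lm-light}. Let $\delta$ be the set of edges of $G$ between the sides. Proper minors of the sides are outerplanar, so $\mu$ deletes an edge $f\in\delta$. Since $(H-f)/Y$ is nonplanar and $(G-f)/Y$ is planar, $x$ is a foot, and it is the only foot in $X$ not covered by $\delta-f$. The same holds for $y$.

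Label $G[X]$ either as $K_4$ on $x,a,b,c$ with $C=abc$, or as $K_{2,3}$ with parts $\{u,v\}$ and $\{x,a,b\}$ and with $C=aubv$. Label $G[Y]$ in the same way, using $y$ and primes. Then $G$ is determined by $\delta$ and by its \emph{type} 33, 34 or 44, which records the lengths of $C$ and $C'$. From here on, ``foot'' means a foot other than a terminal.

To discard candidates we use some nonprojective graphs. The graphs $K_{3,5}$, $K_{4,4}-e$ and $K_{4,5}-4K_2$ are nonprojective~\cite{GHW}. Next, take distinct vertices $p,q,r$ of a Kuratowski graph and delete $pq$ if it is an edge. Add a new vertex $s$ adjacent to $r$, and two new \emph{twins} adjacent to $p,q,s$. The result, which we call a \emph{graft}, is nonprojective by Lemma~\ref{lm-nonproj}(ii) with $rs$ in the role of $xy$.

In Tables~\ref{tb-one} and~\ref{tb-two}, each discarded graph comes with an operation and a witness. After the operation $G$ is still nonplanar, and $H$ still has the witness as a minor, so $G$ is not a cascade. A graft is specified by its twins.

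\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|l|l|l|}
\hline
Row & Type & $\delta-f$ & Retained $f$ & Discarded $f$ (operation; witness)\\
\hline
1 & 33 & $aa',bb',cc'$ & $xa'$ & \\
2 & 33 & $aa',ba',cb',cc'$ & & $xa'\ (-b'c';\ b',c')$\\
\hline
3 & 34 & $aa',bb',cu'$ & $xa',xu',xv',ya$ & \\
4 & 34 & $aa',bb',cb'$ & $xu'$ & $xa'\ (-bc;\ u',v')$, \ $xb'\ (/aa';\ u',v')$,\\
 & & & & $ya\ (-bc;\ b,c)$\\
5 & 34 & $aa',ab',bu',cu'$ & & $xu'\ (/yv';\ a',b')$, \ $xv'\ (/yu';\ a',b')$,\\
 & & & & $ya\ (-bc;\ b,c)$\\
\hline
6 & 44 & $aa',bb'$ & $xu'$ & $xa'\ (/bb';\ u',v')$\\
7 & 44 & $aa',bu',ub'$ & $xa',xu',xv'$ & \\
8 & 44 & $aa',ba',ub'$ & & $xa'\ (/ub';\ u',v')$, \ $xu'\ (/yv';\ a,b)$,\\
 & & & & $yu\ (/xv;\ a,b)$, \ $yv\ (/xu;\ a,b)$\\
9 & 44 & $au',bu',ua',ub'$ & & $xu'\ (/yv';\ a',b')$, \ $xv'\ (/yu';\ a',b')$\\
10 & 44 & $au',bv',ua',vb'$ & & $xu'\ (/yv';\ K_{4,5}-4K_2)$\\
\hline
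\end{tabular}
\caption{Candidates in which $f$ is incident with a terminal. Ten are retained.}
\label{tb-one}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|l|l|}
\hline
Core & Type & Retained $\delta$ & Discarded $\delta$ (operation; witness)\\
\hline
I & 44 & $aa',bu',ub',vv'$ & \\
\hline
II & 34 & $aa',bb',cu',cv'$ & \\
II & 44 & $aa',bb',uu',uv'$ & $aa',ab',bu',uv'\ \ (/yu';\ a',b')$\\
 & & & $au',av',ba',ub'\ \ (/ba';\ K_{4,4}-e)$\\
\hline
III & 33 & $aa',ab',ba',bb',cc'$ & \\
III & 34 & $aa',au',ba',bu',cb'$ & $aa',ab',ba',bb',cu'\ \ (-ab;\ K_{4,4}-e)$\\
III & 44 & $aa',au',ua',uu',bb'$ & $aa',ab',ba',bb',uu'\ \ (/xv;\ K_{4,4}-e)$\\
 & & & $aa',ab',ua',ub',bu'\ \ (/av;\ K_{4,4}-e)$\\
\hline
II and an edge & 44 & $aa',ab',ba',uu',vv'$ & $au',bu',ua',ub',vv'\ \ (/vv';\ K_{3,5})$\\
\hline
\end{tabular}
\caption{Candidates in which $f$ joins $C$ to $C'$. Seven are retained.}
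\label{tb-two}
\end{table}

\begin{theorem}
\label{th-list}
Every cascade $G$ with $G^+$ 2-connected is one of 21 graphs: the four in Lemma~\ref{lm-cutvertex} and the seventeen retained in Tables~\ref{tb-one} and~\ref{tb-two}.
\end{theorem}

\begin{proof}
We may assume that $G$ is 2-connected. We use the notation above and work up to symmetry.

\smallskip\noindent\emph{Case 1: $f$ is incident with a terminal.}
By~\eqref{eq-min}, each edge of $\delta-f$ is the only edge of $\delta$ at some foot. In particular, $\delta-f$ is a minimal set of edges covering the feet. In type 33 this gives rows 1 and 2 of Table~\ref{tb-one}.

In type 34, if $a'$ and $b'$ have distinct neighbors on $C$, then one further edge covers $c$ (rows 3 and 4). Otherwise both are joined only to $a$, and planarity of $G-f$ forces $b$ and $c$ to have the same neighbor in $\{u',v'\}$ (row 5).

In type 44, take a largest matching in $\delta-f$ all of whose ends are feet. Size 2 gives row 6. If the matching is $\{aa'\}$, then there is one more edge at $b$ and one at $b'$, and at most one of these joins two feet (rows 7 and 8). If it is empty, then by planarity either both or neither of the pairs $a,b$ and $a',b'$ have a common neighbor on the other cycle (rows 9 and 10).

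In each row the table lists all edges $f$ compatible with the first sentence of this case.

\smallskip\noindent\emph{Case 2: $f$ joins $C$ to $C'$.}
Now $G/X$ and $G/Y$ are planar and $C\cup C'\cup\delta$ is not. Apply Lemma~\ref{lm-light} and Observation~\ref{ob-prism}. In outcome (B), either the crossing edges are $r_ir_j'$ and $r_jr_i'$, or exchanging one of them for a matching edge gives outcome (A). As the cycles have length at most 4, $\delta$ contains one of the following \emph{cores}, each of which forces nonplanarity:
\begin{enumerate}[label=(\Roman*)]
\item a perfect matching between two 4-cycles that takes an opposite pair to an adjacent pair;
\item two edges from one vertex to opposite vertices of a 4-cycle, and two edges at the other vertices of that cycle, disjoint from each other and from the first two;
\item a $K_{2,2}$ and an edge disjoint from it.
\end{enumerate}
If a core covers all feet, then it equals $\delta$ by~\eqref{eq-min}. There are one, six and six such cores of the three kinds. Two of them, $\{ca',cb',au',bv'\}$ and $\{ua',ub',au',bv'\}$, are impossible because $\delta-f$ covers all feet. The other eleven are in Table~\ref{tb-two}.

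Assume that no core covers all feet. Then there is no core (I). Choose a core (II) if possible, and otherwise a core (III) covering as many feet as possible. Say that it misses $b$, so that its ends on $C$ are $a,u,v$. Let $bw\in\delta$.

Suppose that the core is of kind (II). By~\eqref{eq-min}, $\delta$ consists of the core and $bw$. Write $C'=1234$ so that the core is $\{a1,a3,u2,v4\}$ or $\{u1,u3,a2,v4\}$. In the first case, $w\in\{2,4\}$ would give a core covering all feet, so we may take $w=1$; then $\{a1,b1,u2,v4\}$ is a core. In the second case, $w=4$ would give a core covering all feet and $w\in\{1,3\}$ would give a core (I), so $w=2$; then $\{a2,b2,u1,v4\}$ is a core. In both cases the new core misses only the vertex 3, which must therefore be a foot. This gives the last line of Table~\ref{tb-two}.

Suppose finally that the core is of kind (III), with all edges between $\{s,t\}$ and $\{s',t'\}$ and the edge $rr'$. If $\{s,t\}=\{u,v\}$, then there is a core (II), namely $\{ar',br',us',vt'\}$ if $w=r'$, and otherwise $\{ut',vt',ar',bw\}$, where we may assume that $w\ne t'$. So let $\{s,t\}=\{a,u\}$ and $r=v$. If $w\in\{s',t'\}$, say $w=s'$, then $\{as',bs',ut',vr'\}$ is a core (II). If $w=r'$, then replacing $vr'$ by $br'$ covers more feet. Otherwise one of the two perfect matchings containing $vr'$ and $bw$ is a core (I). Each possibility contradicts our choice.
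\end{proof}

\begin{corollary}
\label{cr-proj}
Every cascade $G$ with $G^+$ 2-connected has $\eg(G)=1$.
\end{corollary}

\begin{proof}
If $G$ has a cutvertex, use Lemma~\ref{lm-cutvertex} and Theorem~\ref{th-blocks}. Otherwise consider the plane graph $G-f$. Every vertex of either cycle $C,C'$ shares a face with a vertex of the other. If an end of $f$ is a terminal or lies in a side $K_4$, then it shares a face with every vertex of the cycle on its side, and Lemma~\ref{lm-cheap}(i) applies. If not, then $y$ has degree 2 and $G$ is a subdivision of $G/yu'$. The latter graph is a nonplanar proper minor of a cascade, so it is projective.
\end{proof}

The other building blocks come from the 35 graphs in $\Forb(\NN_1)$, as in~\cite{MS1}.

\begin{lemma}
\label{lm-35}
If $G\in\C_1$, then one of $G^+$, $G$ and $G^+/xy$ belongs to $\Forb(\NN_1)$.
\end{lemma}

\begin{proof}
Some member of $\Forb(\NN_1)$ is a minor of $G^+$. By the definition of $\C_1$, no edge other than $xy$ is deleted or contracted in forming it.
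\end{proof}

By Theorem~\ref{th-list} and Lemma~\ref{lm-35}, the part $G_2$ of an excluded minor of connectivity 2 lies in an explicit finite set. To count the excluded minors, one tests the members of this set for minimality, forms the sums in Theorem~\ref{th-main}, and removes isomorphic copies. This is the enumeration that we have not repeated. As reported in~\cite[Corollary 5.12]{MS1}, there are 227 members of $\C_1$ and 21 cascades with $G^+$ 2-connected, and the resulting $3\cdot227+2\cdot21=723$ sums form 668 isomorphism classes.

\end{document}
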